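\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Exact Limits on Non--Fermi--Liquid Behavior of a Tunnelling
Impurity in a Metal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moustakas and Fisher found that an atom tunnelling in a metal reaches
the two--channel Kondo fixed point only if two tunnelling amplitudes
nearly cancel. Later work ruled the fixed point out for weak
scattering, but argued that resonant scattering or higher symmetry
restores it. We show that it cannot be approached at all if the
electrons are independent or attract one another and all couplings are
spin independent and time reversal invariant. This holds for any
impurity mass, confining potential and scattering strength. The reason
is an exact inequality, $W\le0$, for a correlation function of incoming
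and outgoing electrons which equals $+2$ at the fixed point. For weak
hopping the amplitudes for tunnelling with zero, one and two electrons
obey the sharp bound $4\Delta_0\Delta_2\ge\Delta_1^2$, and the same
bound follows from $W\le0$ along the whole solvable crossover. Of all
fixed points of two--channel Kondo type only the additional one of
Moustakas and Fisher survives, and no point group can make it stable.
An explicit model shows that an arbitrarily weak attraction can lead to
the surviving fixed point and an arbitrarily weak repulsion to a
forbidden one.
\end{abstract}
\maketitle

\section{Introduction}

An atom moving between two positions in a metal carries an orbital
pseudo-spin, and the two spin species of the electrons provide two
exactly equivalent channels to screen it. Vlad\'ar and
Zawadowski~\cite{VZ} proposed on these grounds that such an atom
realizes the two--channel Kondo (2CK) model~\cite{NB}. The proposal has
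been used to interpret zero-bias anomalies in point
contacts~\cite{Ralph}.

Moustakas and Fisher (MF)~\cite{MF} showed that three processes must be
kept: tunnelling of the impurity alone, with one electron, and with two
electrons. They treated the amplitudes $\Delta_0$, $\Delta_1$,
$\Delta_2$ as free parameters and found a small but finite region, in
which $\Delta_0$ and $\Delta_2$ nearly cancel at the Kondo scale, from
which the flow passes close to the 2CK fixed point. They also found an
additional, doubly unstable, fixed point. Ye~\cite{Ye} showed that the
first is really a line of fixed points and identified the second with
the two-impurity Kondo critical point.

Whether a microscopic model can produce the required amplitudes has
been answered in both ways. Following Kagan and Prokof'ev~\cite{KP},
Aleiner {\em et al.}~\cite{AAGS} and Aleiner and Controzzi~\cite{AC}
concluded that it cannot. The most general of these treatments~\cite{AC}
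assumes two wells, a dilute gas of instantons, and a tunnelling distance
small compared with the Fermi wavelength, which makes the coupling weak.
Zar\'and~\cite{Zarand} then argued that resonant scattering evades this
conclusion and opens a wide 2CK window. It has also been proposed that a
defect of higher symmetry makes the fixed point
stable~\cite{MF3,Arnold}.

In this paper we settle the question for electrons with no mutual
repulsion, at all couplings and for any number of wells. We prove an
inequality which every such model obeys and which the 2CK fixed point
violates by a finite amount. We then determine which non--Fermi--liquid
behavior remains possible.

The tool is not new. Two spin species in the same real field give a
squared determinant~\cite{BSS}. In operator form this is Lieb's spin
reflection positivity~\cite{Lieb}, which Freericks and Lieb~\cite{FL}
applied to the ground state spin of electron--phonon systems. Grossman
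and Berg~\cite{GB} have used positivity of this kind to exclude stable
Fermi liquids in bulk models. What we add is a quantity through which
positivity distinguishes impurity fixed points, and its consequences for
the tunnelling problem.

\subsection{Outline}

Section~II defines the models and proves the inequalities. Section~III
treats weak hopping. Section~IV treats the intermediate coupling fixed
points, the crossover and higher symmetry. Section~V concerns the
additional fixed point and the role of repulsion, and Sec.~VI gives the
conclusions. Details for weak and intermediate coupling are in
Appendices~A and~B. The inequalities of Sec.~II are rigorous. Their
comparison with fixed points and flows uses the standard low-energy
theory, through published results which we state where they are needed.

\subsection{Physical Picture}

Fix one imaginary-time path that takes the impurity from one well to the
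other. The electrons of one spin may respond by merely readjusting, with
amplitude $a$, or by also transferring an electron in the opposite
direction, with amplitude $b$. Both amplitudes are real, and both are
the same for the other spin. The paths have positive weights, so
\begin{equation}
\Delta_0\sim\langle a^2\rangle,\qquad
\Delta_1\sim2\langle ab\rangle,\qquad
\Delta_2\sim\langle b^2\rangle .
\label{picture}
\end{equation}
Thus $\Delta_0$ and $\Delta_2$ have the same sign and cannot cancel. Nor
can their product be small compared with $\Delta_1^2$. This picture
presumes well separated tunnelling events, which do not exist below the
Kondo scale. The next section gives a form of it that needs no such
assumption.

\section{Microscopic and Effective Hamiltonians}

The microscopic models are
\begin{equation}
{\cal H}=-\sum_j\frac{1}{2m_j}\frac{\partial^2}{\partial R_j^2}
+U({\bf R})+\sum_\sigma c^\dagger_\sigma\,h({\bf R})\,c_\sigma .
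\label{micro}
\end{equation}
Here ${\bf R}$ stands for any number of atomic coordinates, $U$ is any
confining potential, and $h({\bf R})$ is a real symmetric one-electron
Hamiltonian, measured from the chemical potential, with arbitrary
dependence on ${\bf R}$. Resonances, particle--hole asymmetry and all
excited states of the impurity are included. The starting Hamiltonians
of Refs.~\cite{VZ,AAGS,AC,Zarand} have this form.

We put the atoms and the electrons on finite grids, and let $x$ label
the atomic configurations. Let $A$ be a number-conserving operator on
the Fock space of one spin species. We write $A_\up$ and $A_\dn$ for its
two copies, and $\bar A$ for its entrywise complex conjugate in the site
occupation basis. The discretized atomic kinetic energy has off-diagonal
elements $-t_{xx'}\le0$. Hence Eq.~(\ref{micro}) is a special case, with
$L_{xx'}=\sqrt{t_{xx'}}$, of
\begin{equation}
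{\cal H}=\sum_x|x\rangle\langle x|\,\bigl(K_{x\up}+\bar K_{x\dn}\bigr)
-\sum_{x,x',k}|x\rangle\langle x'|\,L^k_{xx'\up}\bar L^k_{xx'\dn}
\equiv{\cal H}_d-{\cal H}_t ,
\label{class}
\end{equation}
where $K_x$ and $L^k_{xx'}$ conserve number and are restricted only by
hermiticity of ${\cal H}$. The terms with $x=x'$ allow any attraction
$-(\rho_\up+\rho_\dn)^2$ with $\rho$ real and symmetric. Our
inequalities hold for the whole class (\ref{class}).

For two equivalent wells, the effective Hamiltonian of MF~\cite{MF}
involves two electron channels $c_1,c_2$ and an impurity pseudo-spin
$\boldsymbol\sigma$:
\begin{align}
{\cal H}_{\rm eff}={}&{\cal H}_0
+\pi Q\,\sigma_z\sum_\sigma
 \bigl(c^\dagger_{2\sigma}c_{2\sigma}-c^\dagger_{1\sigma}c_{1\sigma}\bigr)
+\pi y\sum_\sigma\bigl(c^\dagger_{1\sigma}c_{2\sigma}+{\rm h.c.}\bigr)
\nonumber\\
&-\Bigl[\sigma_+\sum_{j,k=0,1}M_{jk}X_{j\up}X_{k\dn}+{\rm h.c.}\Bigr],
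\qquad
M=\begin{pmatrix}\Delta_0&\Delta_1/2\\ \Delta_1/2&\Delta_2\end{pmatrix}.
\label{Heff}
\end{align}
Here $X_0=(2\pi\tau_c)^{-1/2}$, $X_1=(2\pi\tau_c)^{1/2}c_1^\dagger c_2$,
$\tau_c$ is the short-time cutoff, $0<Q<1$ is the effective charge, and
the Fermi velocity is unity. We have collected the three hopping terms
into a matrix and reversed their overall sign, which is a convention. As
in Ref.~\cite{MF},
\begin{equation}
q=\tfrac12-Q,\qquad \Delta_\pm=\Delta_0\pm\Delta_2,\qquad
\Delta_K=\sqrt{\Delta_1^2+\Delta_-^2}.
\end{equation}
MF showed that 2CK behavior requires $|\Delta_+|\ll\Delta_K$ at the
Kondo scale, and that the additional fixed point requires
$\Delta_K\ll|\Delta_+|$.

\subsection{Positivity}

For every ${\cal H}$ of the form (\ref{class}), every number-conserving
$A$ and all $x,x'$,
\begin{equation}
\Tr\Bigl[\,|x'\rangle\langle x|\,A_\up\bar A_\dn\,
e^{-\beta{\cal H}}\Bigr]\ge0 .
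\label{pos}
\end{equation}
To prove this, expand
\begin{equation}
e^{-\beta{\cal H}}=\sum_{m\ge0}\;
\int\limits_{0<\tau_1<\dots<\tau_m<\beta}\!\!\!d^m\tau\;
e^{-(\beta-\tau_m){\cal H}_d}\,{\cal H}_t\cdots
{\cal H}_t\,e^{-\tau_1{\cal H}_d}.
\label{dyson}
\end{equation}
The series converges since the Hilbert space is finite dimensional. Each
factor in it is a sum of operators
$|x\rangle\langle x'|\,Y_\up\bar Y_\dn$, and sums of this form are
closed under multiplication. Traces over the two spin species factorize,
because all the operators conserve number. Every term therefore
contributes $|\Tr(AY)|^2$ or zero to Eq.~(\ref{pos}).

Summing over $x=x'$ gives $\langle A_\up\bar A_\dn\rangle\ge0$. These
inequalities contain no constants, so they survive the continuum,
infinite volume and zero temperature limits.

\subsection{An inequality for the scattering}

Choose any two scattering channels $a=1,2$. Let $u_a$ be an outgoing
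wave packet in channel $a$, at the Fermi energy, at a distance $r$ from
the impurity. We take its width to be large compared with $k_F^{-1}$ and
small compared with $r$ and $1/T$. The conjugate $\bar u_a$ is an
incoming packet, and we choose the four packets to be orthonormal. Let
$o_{a\sigma}$ and $i_{a\sigma}$ annihilate electrons in $u_a$ and
$\bar u_a$. With Pauli matrices $\tau_\mu$ ($\mu=0,x,y,z$) acting on the
channel index, define
\begin{equation}
J^{\rm out}_\mu=o^\dagger_\up\tau_\mu o_\dn,\qquad
J^{\rm in}_\mu=i^\dagger_\up\tau_\mu i_\dn,\qquad
C_{\mu\nu}(r,T)=-\frac{1}{\cal N}
\bigl\langle J^{\rm out}_\mu\,(J^{\rm in}_\nu)^\dagger\bigr\rangle .
\label{defC}
\end{equation}
The constant ${\cal N}=2|\langle o^\dagger_{a\sigma}i_{a\sigma}\rangle_0|^2$
is evaluated for a static reflector that does not mix the channels, for
which $C_{\mu\nu}=\delta_{\mu\nu}$. The operators $J$ are local spin-flip
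currents, up to corrections that vanish with the relative width of the
packets. Thus $C_{\mu\nu}$ measures how these currents are reflected at
the energy scale $\max(T,1/r)$. Elastic scattering, $o=Si$, gives
$C_{\mu\nu}=\frac12\Tr(S^\dagger\tau_\mu S\tau_\nu)$.

For any $2\times2$ matrix $B$, take $A=\sum_{ab}B_{ab}\,o_a^\dagger i_b$.
Conjugation interchanges the incoming and outgoing packets, so
$\bar A=\sum_{cd}\bar B_{cd}\,i_c^\dagger o_d$. Reordering the fermions,
\begin{equation}
A_\up\bar A_\dn=-\sum_{abcd}B_{ab}\bar B_{cd}\,
\bigl(o^\dagger_{a\up}o_{d\dn}\bigr)\bigl(i^\dagger_{c\dn}i_{b\up}\bigr).
\end{equation}
Now insert
$o^\dagger_{a\up}o_{d\dn}=\frac12\sum_\mu(\tau_\mu)_{da}J^{\rm out}_\mu$
and
$i^\dagger_{c\dn}i_{b\up}=\frac12\sum_\nu(\tau_\nu)_{bc}(J^{\rm in}_\nu)^\dagger$.
Positivity becomes
\begin{equation}
\sum_{\mu\nu}C_{\mu\nu}\Tr\bigl(\tau_\mu B\,\tau_\nu\bar B\bigr)\ge0
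\qquad\text{for all }B .
\label{form}
\end{equation}
This resembles Choi's test for complete positivity of a
map~\cite{Choi}, with $\bar B$ in place of $B^\dagger$. For the real
antisymmetric matrix $B=\epsilon\equiv i\tau_y$ the trace is
$-\Tr(\tau_\mu\tau_y\tau_\nu\tau_y)$, and the left side of
Eq.~(\ref{form}) equals $-2W$, where
\begin{equation}
\boxed{\;W\equiv C_{00}-C_{xx}+C_{yy}-C_{zz}\le0\;}
\label{main}
\end{equation}
This is our main inequality. It holds at all $r$ and $T$, and it assumes
no spatial symmetry. A Fermi liquid fixed point has $S=S^T$ by time
reversal, and gives $W=0$.

\section{Weak hopping analysis}

Place the two-well system in a box of size $\ell$. Site exchange is the
operator $P=\sum_x|x^*\rangle\langle x|\,\Lambda_\up\Lambda_\dn$, where
$x^*$ is the mirror image of $x$ and $\Lambda$ is the real operator that
reflects the electrons of one spin. Let $\Pi_n$ project on $n$ electrons
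of one spin, and define
\begin{equation}
Z_{nn'}=\Tr\bigl[P\,\Pi_{n\up}\Pi_{n'\dn}\,e^{-\beta{\cal H}}\bigr].
\label{twisted}
\end{equation}
With $A=\Lambda\sum_na_n\Pi_n$, Eq.~(\ref{pos}) shows that $Z_{nn'}$ is
a positive semidefinite matrix. This matrix depends only on the energy
levels and their parities. Any effective Hamiltonian that reproduces the
low-lying spectrum must therefore share the property.

In Appendix~A we evaluate $Z_{nn'}$ for ${\cal H}_{\rm eff}$ to first
order in the hopping. For even $n$,
\begin{equation}
\begin{pmatrix}Z_{n,n}&Z_{n,n+1}\\ Z_{n+1,n}&Z_{n+1,n+1}\end{pmatrix}
=2\beta
\begin{pmatrix}v_0&0\\0&v_1\end{pmatrix}M
\begin{pmatrix}v_0&0\\0&v_1\end{pmatrix},
\label{ZM}
\end{equation}
with $v_0$ and $v_1$ real and non-zero. In physical terms, the three
amplitudes give the tunnel splittings in three sectors of electron
number. It follows that $M\ge0$, that is,
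\begin{equation}
\Delta_0,\Delta_2\ge0,\quad 4\Delta_0\Delta_2\ge\Delta_1^2
\qquad\Longleftrightarrow\qquad \Delta_+\ge\Delta_K .
\label{cone}
\end{equation}
The allowed amplitudes form a cone. The condition is unchanged by any
linear redefinition of $X_0$ and $X_1$, which sends $M\to GMG^T$.

The bound is sharp. Any $M\ge0$ is a sum of matrices $mm^T$ with $m$
real, and a lattice version of Eq.~(\ref{Heff}) then belongs to the
class (\ref{class}), with $L=m_0X_0+m_1X_1$.

The cone is also consistent with the renormalization group. With
$\lambda_0=\frac12-2q^2$, the linearized flow equations of
Ref.~\cite{MF} are
\begin{equation}
\frac{d\Delta_+}{dl}=\lambda_0\Delta_++2q\Delta_-+2y\Delta_1,\qquad
\frac{d\Delta_-}{dl}=\lambda_0\Delta_-+2q\Delta_+,\qquad
\frac{d\Delta_1}{dl}=\lambda_0\Delta_1+2y\Delta_+ .
\label{flow}
\end{equation}
They describe a dilation combined with a Lorentz boost, so
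\begin{equation}
\frac{d}{dl}\bigl(\Delta_+^2-\Delta_K^2\bigr)
=2\lambda_0\bigl(\Delta_+^2-\Delta_K^2\bigr).
\end{equation}
A flow that starts inside the cone stays inside it. All of the initial
conditions which MF found to lead to $|\Delta_+|\ll\Delta_K$ thus lie
outside it.

\section{Intermediate coupling analysis and two channel Kondo fixed
point}

The preceding argument requires a range of energies over which the
hopping is weak. We now drop this requirement and use Eq.~(\ref{main})
directly.

\subsection{Fixed points}

We use the following result of Ludwig and Affleck~\cite{LA}; see also
Ref.~\cite{ML}. At the 2CK fixed point, the correlation between an
outgoing and an incoming primary field of pseudo-spin $j$ equals that
for a static reflector multiplied by
\begin{equation}
\frac{\cos[\pi(2j+1)/4]}{\cos(\pi/4)}=1,\;0,\;-1
\qquad\text{for } j=0,\;\tfrac12,\;1 .
\end{equation}
The current $J_0$ has $j=0$, and $J_x,J_y,J_z$ form a $j=1$ multiplet.
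Hence
\begin{equation}
C={\rm diag}(1,-1,-1,-1),\qquad W=+2 .
\label{W2}
\end{equation}
Appendix~B recovers these values from the solvable model.

Equation~(\ref{W2}) contradicts Eq.~(\ref{main}), so no model of the
class (\ref{class}) flows to the 2CK fixed point. No such model even
passes close to it: at every $r$ and $T$, at least one of the four
$C_{\mu\mu}$ differs from its fixed point value by $1/2$ or more. In
particular there can be no parametrically wide 2CK window above a Fermi
liquid scale, since $W$ would approach $2$ inside such a window.

The fixed point may be accompanied by elastic scattering. We say that a
fixed point is {\em of 2CK type} if it is the 2CK boundary condition in
two channels followed by an arbitrary unitary $2\times2$ matrix $S$. Any
further channels scatter elastically. Elastic scattering that precedes
the 2CK boundary condition can be absorbed in $S$, because that boundary
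condition is $U(2)$ invariant. For such a fixed point
\begin{equation}
\sum_\nu C_{\mu\nu}\tau_\nu=2\delta_{\mu0}-S^\dagger\tau_\mu S .
\end{equation}
Using $\sum_\mu\tau_\mu Y\tau_\mu=2\Tr Y$, the condition (\ref{form})
becomes
\begin{equation}
\Tr(B\bar B)-\Tr(S^\dagger B)\,\overline{\Tr(\bar SB)}\ge0
\qquad\text{for all }B .
\label{formS}
\end{equation}
The first term is real, so the second must be real too. If the linear
functionals $\Tr(S^\dagger B)$ and $\Tr(\bar SB)$ were independent, we
could give them the values $1$ and $i$, which would violate this. They
are therefore proportional, with a real coefficient, and unitarity gives
$S^T=\pm S$. Setting $B=\epsilon$ we find
\begin{equation}
W=2-|S_{12}-S_{21}|^2 .
\end{equation}
Every symmetric $S$ gives $W=2$ and is forbidden. For antisymmetric $S$,
the left side of Eq.~(\ref{formS}) equals $\sum_{ab}|B_{ab}|^2$, and the
condition holds. Thus
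\begin{equation}
\text{\em a fixed point of 2CK type satisfies Eq.~(\ref{form})
if and only if } S\propto\tau_y .
\label{classify}
\end{equation}
The entire line found by Ye has $S\propto e^{i\varphi\tau_x}$ and is
excluded. The case $S\propto\tau_y$ has $C={\rm diag}(1,1,-1,1)$ and
$W=-2$; it is the additional fixed point of MF. Both identifications
follow from Eq.~(\ref{Csolv}) below. It is known that the two-impurity
and 2CK critical points differ only by potential scattering~\cite{MSL}.
What matters here is the symmetry of that scattering under
transposition.

\subsection{Crossover}

For $q=y=0$, MF mapped Eq.~(\ref{Heff}) to free Majorana fermions by the
method of Emery and Kivelson~\cite{EK}. The two halves of the impurity
acquire the widths
\begin{equation}
\Gamma_K=\frac{\Delta_K^2}{4\pi\tau_c},\qquad
\Gamma_+=\frac{\Delta_+^2}{4\pi\tau_c},
\end{equation}
and the 2CK regime is $\Gamma_+\ll T\ll\Gamma_K$. In Appendix~B we find
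that $C_{00}=1$ and
\begin{equation}
C_{xx}=-F(\Gamma_+),\quad
C_{yy}=-1+\frac{\Delta_-^2}{\Delta_K^2}\bigl[1-F(\Gamma_K)\bigr],\quad
C_{zz}=1-\frac{\Delta_1^2}{\Delta_K^2}\bigl[1-F(\Gamma_K)\bigr],
\label{Csolv}
\end{equation}
where, with $\omega_n=(2n+1)\pi T$,
\begin{equation}
F(\Gamma)=\frac{1}{\sum_{n\ge0}e^{-2\omega_nr}}
\sum_{n\ge0}e^{-2\omega_nr}\,\frac{\omega_n-\Gamma}{\omega_n+\Gamma}.
\label{F}
\end{equation}
The ratio $\Delta_1/\Delta_-$ drops out of $W$, leaving
\begin{equation}
W=F(\Gamma_+)-F(\Gamma_K).
\label{Wsolv}
\end{equation}
The function $F$ decreases strictly from $1$ to $-1$. At every distance
and temperature, then, $W\le0$ is equivalent to
\begin{equation}
\Gamma_+\ge\Gamma_K .
\end{equation}
This is the cone (\ref{cone}) again, now obtained to all orders in the
hopping and from a different observable. On the solvable line the scale
that destroys the 2CK fixed point is never below the scale at which that
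fixed point would form.

\subsection{Higher symmetry}

Neither Eq.~(\ref{main}) nor Eq.~(\ref{classify}) refers to the number
of wells, so both apply to the defects of Refs.~\cite{MF3,Arnold}. It
remains to ask whether a point group ${\cal G}\subset O(3)$ could
stabilize the one surviving fixed point. It cannot, as we now show.

Let ${\cal G}$ act on the scattering channels by real orthogonal
matrices, and let ${\cal S}$ be the full one-particle scattering matrix
at a symmetric fixed point of 2CK type. It vanishes on the
two-dimensional space $V$ of incoming channels that take part in the
Kondo effect, and it is an isometry on $V^\perp$. Time reversal gives
${\cal S}^T={\cal S}$, so the range of ${\cal S}$ is $\bar V^\perp$. The
outgoing Kondo channels are therefore the conjugates of the incoming
ones, as was assumed above.

Since ${\cal S}$ commutes with ${\cal G}$, the representations on
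$V^\perp$ and $\bar V^\perp$ are equivalent, and hence so are those on
$V$ and $\bar V$. The character of $V$ is thus real. Point groups have
no pseudo-real single-valued irreducible representations. We may
therefore choose a basis in which ${\cal G}$ acts on both the incoming
and the outgoing doublet by the same real orthogonal matrices $D$.

The 2CK fixed point has three spin-singlet relevant operators, which
form a pseudo-spin vector. A perturbation along the unit vector
${\bf n}$ drives the system to a Fermi liquid with phase shifts
$\pm\pi/4$, that is, with scattering matrix
$i\,{\bf n}\cdot\boldsymbol\tau$~\cite{ALPC,SMF}. With the elastic part
included, the scattering matrix is $iS\,{\bf n}\cdot\boldsymbol\tau$.
Distinct ${\bf n}$ give distinct Fermi liquids, so the action of a
symmetry on ${\bf n}$ can be read off from its action on this matrix.
For $S\propto\tau_y$ and ${\bf n}=\hat{\bf y}$ the matrix is a multiple
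of the identity. It is invariant under every $D$ and under time
reversal, so this relevant operator is always allowed. Within the class
(\ref{class}), {\em no point group protects any fixed point of 2CK
type}.

\section{Additional intermediate coupling fixed point}

The additional fixed point lies on the axis of the cone, $\Delta_K=0$.
The simplest tunnelling systems lie on its surface. For an impurity with
only two positions, bare hopping and independent electrons, $Z_{nn'}$
factorizes at first order in the hopping, however strong the scattering
is. Then $\det M=0$ and $\Delta_+=\Delta_K$, so neither amplitude can
dominate the other. In the language of Eq.~(\ref{picture}), reaching the
axis requires paths with different ratios $b/a$.

The following model shows that the axis can be reached, and also that
our hypothesis on the interactions cannot be dropped. Take two
half-filled semi-infinite chains with unit hopping and end sites
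$c_1,c_2$, and let
\begin{equation}
{\cal H}={\cal H}_{\rm chains}
+V_0\,\sigma_z\sum_\sigma(n_{2\sigma}-n_{1\sigma})-t\sigma_x
+\frac g2(\rho_\up+\rho_\dn)^2,\qquad
\rho=c_1^\dagger c_2+c_2^\dagger c_1 .
\label{example}
\end{equation}
For $g<0$ the last term is the attraction mediated by a fast
Jahn--Teller mode coupled to $\rho$, and the model is in the class
(\ref{class}). For $g>0$ it is the Coulomb self-repulsion of the overlap
charge of the two orbitals. The symmetry $c_2\to-c_2$ forbids $y$ and
$\Delta_1$, and the effective charge is
$Q=(2/\pi)\arctan V_0+O(g)$.

Appendix~A shows that for small $t$ and $g$, and $Q$ near $1/2$, one has
$\Delta_0\propto t$ and $\Delta_2/\Delta_0=-\kappa g$ with $\kappa>0$.
Equation~(\ref{flow}) then gives
\begin{equation}
\Delta_2(l)/\Delta_0(l)=-\kappa g\,e^{-4ql}.
\end{equation}
The crossover occurs at $l^*\simeq2\ln(1/t)$. As $V_0$ is varied, the
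magnitude of this ratio at $l^*$ passes through unity at
$q\simeq\ln|\kappa g|/4l^*$. This value tends to zero as $t\to0$ at
fixed $g$, so the analysis of MF near the solvable line applies. The
small residual $q$ only shifts the critical value of $V_0$. There are
two cases.

For $g<0$, $\Delta_-$ changes sign while $\Delta_+$ is of order one.
Since $\Delta_-$ is the only relevant operator allowed by symmetry,
tuning $V_0$ alone takes the system to the additional fixed point, with
$W=-2$. A Jahn--Teller route to the two-impurity fixed point is already
known for the orbitally degenerate Anderson model~\cite{Fabrizio}.

For $g>0$ it is $\Delta_+$ that changes sign. The same tuning now takes
the system to the $\Delta_1=0$ end of Ye's line, with $W=+2$. An
arbitrarily weak repulsion can thus produce a fixed point that is
forbidden without it.

\section{Accessibility of the two channel Kondo fixed point and
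Conclusions}

MF concluded that the 2CK fixed point can be reached only by accident or
by tuning. We have shown that for the Hamiltonians (\ref{micro}) neither
is enough: the region of effective parameters that leads to it contains
no microscopic model. The conclusion of Ref.~\cite{AC} therefore holds
without weak coupling, a semiclassical approximation, or a restriction
to two wells.

The 2CK window predicted in Ref.~\cite{Zarand} does not exist in the
microscopic model of that paper, whose Eq.~(12) is of the form
(\ref{micro}). Equation~(\ref{cone}) locates the difficulty. There
$\Delta_0$ and $\Delta_1$ are estimated to be comparable at the scale of
the attempt frequency $\omega_0$, while $\Delta_2$ is estimated to be
smaller by a factor $\omega_0/E_F$. But
$\Delta_2\ge\Delta_1^2/4\Delta_0$, so no such suppression can occur. For
$Q>1/2$, where the window was predicted, $\Delta_2$ is the most relevant
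of the three amplitudes.

Likewise, the stable fixed points of Refs.~\cite{MF3,Arnold} are
properties of effective Hamiltonians that cannot be derived from
Eq.~(\ref{micro}). They require a further ingredient, such as the Hund's
rule interactions invoked in one of the mechanisms of Ref.~\cite{MF3}.

Our results do not cover repulsive interactions, spin--orbit coupling or
magnetic fields. They do not conflict with the quadrupolar Kondo
effect~\cite{Cox}, or with the 2CK lines found for vibrating ions that
carry a Hubbard repulsion~\cite{DD,Yashiki}. Nor do they exclude
non--Fermi--liquid behavior altogether, since the additional fixed point
remains. That point generically needs two tunings even for equivalent
wells, and at least one for any point group. A tunnelling defect that
shows 2CK behavior without tuning must therefore owe it to physics
absent from Eq.~(\ref{micro}), for which the natural candidate is local
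Coulomb repulsion.

\appendix
\section{Details of the Weak Hopping Analysis}

We first remove $y$. With the impurity at site 1, the scattering matrix
is symmetric and unitary, so it has the form
$S_1=e^{i\alpha}(n_0+in_x\tau_x+in_z\tau_z)$. At site 2 it is
$S_2=\tau_xS_1\tau_x$. Shifting the phases of the even and odd standing
waves oppositely replaces $S_j$ by
$e^{i\varphi\tau_x}S_je^{i\varphi\tau_x}$. This rotates $(n_0,n_x)$, so
we can set $n_x=0$, which makes $S_1$ and $S_2$ both diagonal. In the
box the shift is produced by a real, exchange-symmetric potential at the
outer wall, which keeps the model in the class (\ref{class}). The change
of basis recombines the two leading one-spin hopping operators linearly,
so it does not affect the condition $M\ge0$.

Let $h_1$ and $h_2=\Lambda h_1\Lambda$ be the one-spin Hamiltonians for
the two positions, and fix the phases of the impurity states so that
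$P=\sigma_x\Lambda_\up\Lambda_\dn$. The zeroth order term of
Eq.~(\ref{twisted}) vanishes. At first order, a hop from site 1 to site
2 at time $\tau$ gives for each spin the factor
\begin{equation}
\Tr\bigl[\Pi_n\Lambda\,e^{-(\beta-\tau)h_2}X_j\,e^{-\tau h_1}\bigr]
=\Tr\bigl[\Pi_n\Lambda X_j\,e^{-\beta h_1}\bigr]\equiv v_j(n).
\end{equation}
This is real and independent of $\tau$, and the reverse hop gives the
same result. Hence
\begin{equation}
Z_{nn'}=2\beta\sum_{jk}v_j(n)\,M_{jk}\,v_k(n').
\end{equation}

Now $h_1$ conserves the channel populations $N_1$ and $N_2$, and
$\Lambda$ interchanges them. Only states with $N_1=N_2$ contribute to
$v_0(n)$, and only states with $N_2=N_1+1$ contribute to $v_1(n)$. So
$v_0$ vanishes for odd $n$ and $v_1$ vanishes for even $n$. We take
$\beta$ to be a large fixed multiple of $\ell$. The remaining factors,
$v_0\equiv v_0(n)$ and $v_1\equiv v_1(n+1)$, are then proportional to
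the usual overlaps of Fermi seas. These are non-zero and scale as
$\ell^{-Q^2}$ and $\ell^{-(1-Q)^2}$. This gives Eq.~(\ref{ZM}).

Each insertion of an irrelevant operator omitted from Eq.~(\ref{Heff})
costs at least a factor $1/\ell$. The three entries of Eq.~(\ref{ZM})
differ in their scaling by at most $\ell^{4|q|}$. The corrections are
therefore negligible for $|q|<1/4$, which includes the whole range in
which all three processes are relevant. Outside this range the least
relevant amplitude depends on the renormalization scheme, and we take
Eq.~(\ref{ZM}) as the definition of the amplitudes at scale $\ell$.

For the model (\ref{example}) we use the same method. For even $n$,
$Z_{nn}=2\beta t\,[\Tr(\Pi_n\Lambda e^{-\beta h_1})]^2>0$ at $g=0$. The
entry $Z_{n+1,n+1}$ vanishes at $g=0$. At first order in $g$ only the
term $g\rho_\up\rho_\dn$ contributes to it, since the terms
$\rho_\sigma^2$ leave the trace for the other spin equal to zero. Thus
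\begin{equation}
Z_{n+1,n+1}=-2\beta tg\int_0^\beta d\tau\,b(\tau)^2,\qquad
b(\tau)=\Tr\bigl[\Pi_{n+1}\Lambda\,e^{-(\beta-\tau)h_1}\rho\,
e^{-\tau h_1}\bigr].
\end{equation}
The function $b$ is real. It is non-zero when $\rho$ acts at the time of
the hop, where it is proportional to $v_1$. At a time $\tau$ from the
hop, with $1\ll\tau\ll\ell$, it decays as
$\tau^{(1-Q)^2-Q^2-1}=\tau^{-2Q}$. For $Q>1/4$ the integral is therefore
dominated by short times and defines a local amplitude. Comparison with
Eq.~(\ref{ZM}) gives $\Delta_2/\Delta_0=-\kappa g$ with $\kappa>0$.

\section{Details of the Intermediate Coupling Analysis}

MF introduce four boson fields $\Phi_{ec},\Phi_{es},\Phi_c,\Phi_s$,
transform the Hamiltonian with $\exp[-\frac i2\sigma_z\Phi_c(0)]$, and
refermionize $e^{i\Phi_\mu}$ as
$\Psi_\mu=(\alpha_\mu+i\beta_\mu)/\sqrt2$. For $q=y=0$ their result
is~\cite{MF}
\begin{equation}
{\cal H}={\cal H}_0+\frac{i}{\sqrt{2\pi\tau_c}}
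\bigl[\Delta_K\,\gamma\,\beta_I(0)+\Delta_+\,\delta\,\alpha_c(0)\bigr].
\end{equation}
Here $\gamma$ and $\delta$ are impurity Majorana fermions with
$\gamma^2=\delta^2=\frac12$, and
$\beta_I=(\Delta_-\beta_c\pm\Delta_1\beta_s)/\Delta_K$. The sign in
$\beta_I$ will not matter.

For a term $i\lambda\gamma\beta(0)$ the equations of motion are
$\beta_{\rm out}-\beta_{\rm in}=-\lambda\gamma$ and
$\dot\gamma=\frac\lambda2(\beta_{\rm out}+\beta_{\rm in})$. They give
\begin{equation}
\beta_{\rm out}(\omega)=s(\omega)\,\beta_{\rm in}(\omega),\qquad
s(\omega)=\frac{\omega-i\Gamma}{\omega+i\Gamma},\qquad
\Gamma=\frac{\lambda^2}{2}.
\end{equation}
The equal-time correlation of the outgoing and incoming fields at
distance $r$ is
\begin{equation}
\int\frac{d\omega}{2\pi}\,\frac{s(\omega)\,e^{2i\omega r}}{1+e^{-\omega/T}}
=iT\sum_{n\ge0}s(i\omega_n)\,e^{-2\omega_nr},
\end{equation}
where we have closed the contour in the upper half plane, in which $s$
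is analytic. Its ratio to the value at $\Gamma=0$ is the function
$F(\Gamma)$ of Eq.~(\ref{F}). The combination of $\beta_c$ and $\beta_s$
orthogonal to $\beta_I$ is free. The corresponding ratios for the four
Majorana fields are therefore
\begin{equation}
f_{\alpha_s}=1,\quad f_{\alpha_c}=F(\Gamma_+),\quad
f_{\beta_c}=1-\frac{\Delta_-^2}{\Delta_K^2}\bigl[1-F(\Gamma_K)\bigr],\quad
f_{\beta_s}=1-\frac{\Delta_1^2}{\Delta_K^2}\bigl[1-F(\Gamma_K)\bigr].
\end{equation}

Up to ordering factors, the spin-flip currents are
\begin{equation}
c^\dagger_{1\up}c_{1\dn},\;c^\dagger_{2\up}c_{2\dn}
\propto e^{-i\Phi_{es}}e^{\pm i\Phi_s},\qquad
c^\dagger_{1\up}c_{2\dn},\;c^\dagger_{2\up}c_{1\dn}
\propto e^{-i\Phi_{es}}e^{\pm i\Phi_c}.
\end{equation}
Each $J_\mu$ is thus the free field $\Psi_{es}^\dagger$ multiplied by
one Majorana field. The ordering factors are parity operators, which
cancel in the equal-time correlations $C_{\mu\mu}$. The currents $J_0$
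and $J_z$ contain $\alpha_s$ and $\beta_s$. Since $J_0$ is a conserved
spin current, it must contain the decoupled field $\alpha_s$. So
$C_{00}=1$ and $C_{zz}=f_{\beta_s}$.

The currents $J_x$ and $J_y$ contain $\alpha_c$ and $\beta_c$. The
unitary transformation shifts $\Phi_c$ by $\pm\frac\pi2\sigma_z$, with
opposite signs for incoming and outgoing waves~\cite{Ye}. As
$\sigma_z^2=1$, this interchanges the two Majorana fields and reverses
the sign of each correlation. Hence $C_{xx}$ and $C_{yy}$ equal
$-f_{\alpha_c}$ and $-f_{\beta_c}$, in an order that does not depend on
the couplings.

Exchange symmetry fixes the order. When $\Gamma_+$ and $\Gamma_K$ are
both non-zero, the system is a Fermi liquid at low energy whose
scattering matrix commutes with $\tau_x$. Then $C_{xx}\to1$ for every
ratio $\Delta_1/\Delta_-$, a property that only $-f_{\alpha_c}$ has.
This establishes Eq.~(\ref{Csolv}).

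For $\Delta_+=0$ and $F(\Gamma_K)=-1$ we obtain $C_{xx}=-1$ and
$C_{yy}=C_{zz}=(\Delta_-^2-\Delta_1^2)/\Delta_K^2$. This agrees with the
boundary conditions found by Ye~\cite{Ye} and corresponds to
$S\propto e^{i\varphi\tau_x}$. At $\Delta_-=0$ it reduces to
Eq.~(\ref{W2}). For $\Delta_K=0$ and $F(\Gamma_+)=-1$ we obtain
$C={\rm diag}(1,1,-1,1)$, which corresponds to $S\propto\tau_y$.

\end{document}
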